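\documentclass{ws-ijmpcs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\uTr}{\mathrm{Tr}}
\newcommand{\uIm}{\mathrm{Im}\,}
\newcommand{\uvec}[1]{\boldsymbol{#1}}
\newcommand{\pure}{\text{pure}}
\newcommand{\phys}{\text{phys}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}

\begin{document}

\markboth{}{The proton spin decomposition : Stueckelberg dependence at infinite momentum}

\catchline{}{}{}{}{}

\title{THE PROTON SPIN DECOMPOSITION : STUECKELBERG DEPENDENCE AT INFINITE MOMENTUM}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We determine the infinite-momentum limit of the Chen \emph{et al.} and Wakamatsu decompositions defined with the Coulomb constraint. Their gluon spin is generally believed to tend to the measurable gluon helicity $\Delta G$. We show that this fails in a non-Abelian theory. For localized fields of any strength, we prove that the limit contains an additional surface term, fixed by a light-like Wilson line through a harmonic map problem. At leading order this term is a three-parton color correlation weighted by the Bloch-Wigner dilogarithm. It cannot be expressed through parton distributions, and its expectation value in a polarized non-relativistic baryon is non-zero at order $\alpha_s^3$. We also show that the light-front constraint alone does not determine the gluon spin, and identify the residual conditions compatible with $\Delta G$.
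\end{abstract}


\section{Introduction}

Chen \emph{et al.}\cite{Chen:2008ag,Chen:2009mr} and Wakamatsu\cite{Wakamatsu:2010qj} obtained gauge-invariant decompositions of the proton spin by splitting the gauge potential into pure-gauge and physical terms. The splitting is not unique. Lorc\'e\cite{Lorce} interpreted this Stueckelberg dependence as a generalized path dependence, and argued that the decompositions are measurable because factorization selects the light-front constraint $A^+_\phys=0$. Ji, Zhang and Zhao\cite{Ji:2013fga} argued that the Coulomb constraint leads to the same quantities at infinite momentum, and in particular to the gluon helicity $\Delta G$. Hatta, Ji and Zhao\cite{Hatta:2013gta} extended this to a universality class containing the Coulomb and axial constraints. These statements have been checked at one loop. They underlie the lattice calculation of the gluon spin\cite{Yang:2016plb} and are taken as established in recent work\cite{Pang:2024sdl}. If they were exact, no Stueckelberg dependence would survive at infinite momentum within this class.

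In this paper, we show that some does survive, and we compute it. In section \ref{sec2}, we isolate the terms that depend on the splitting. In section \ref{sec3}, we give the exact dependence of the gluon spin on the freedom left by the light-front constraint. In section \ref{sec4}, we derive the infinite-momentum limit of the Coulomb constraint, and we prove in section \ref{sec5} that the resulting gluon spin differs from $\Delta G$. These results hold for each field configuration. The limit is thus taken before any loop integration, which is the order in which it has been claimed to give $\Delta G$. We then use light-front perturbation theory to write the difference in terms of partons in section \ref{sec6}, and to evaluate it in a baryon in section \ref{sec7}. Section \ref{sec8} contains our conclusions.

\section{The Stueckelberg-dependent terms}\label{sec2}

A splitting $A_\mu=A^\pure_\mu+A^\phys_\mu$ is specified by an $SU(N)$-valued dressing field $U$, through $A^\pure_\mu=\frac{i}{g}U\partial_\mu U^{-1}$. It enters the decompositions only through the gluon spin and the potential orbital angular momentum (OAM)\cite{Lorce,Leader:2013jra}
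\begin{equation}
\uvec S^g=\int\ud^3r\,\uvec E^a\times\uvec A^a_\phys,\qquad
\uvec L_\text{pot}=-g\int\ud^3r\,\psi^\dag(\uvec r\times\uvec A_\phys)\psi.
\end{equation}
Indeed, the terms of the Ji decomposition\cite{Ji:1996ek} do not involve $U$, and
\begin{equation}
\uvec L^q_\text{Chen}=\uvec L^q_\text{Ji}+\uvec L_\text{pot},\qquad
\uvec L^g_\text{Wak}=\uvec J^g_\text{Ji}-\uvec S^g=\uvec L^g_\text{Chen}+\uvec L_\text{pot}.
\end{equation}

We use the anti-Hermitian fields $\cA=-igA$ and $\cF=-igF$, so that
\begin{equation}\label{phys}
\cA^\phys_\mu=\cA_\mu+\partial_\mu U\,U^{-1}.
\end{equation}
Matrices carry the scalar product $\langle X,Y\rangle=2\,\mathrm{Re}\,\uTr[X^\dag Y]$. With $X=-it^aX^a$, this gives $\langle X,Y\rangle=X^aY^a$ and $\langle X,[Y,Z]\rangle=f^{abc}X^aY^bZ^c$. We write $\uvec r=(x,z)$ and $r=|\uvec r|$, where $x$ is the transverse position. The indices $i,j$ are transverse, and $\epsilon^{12}=1$.

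We keep the field fixed and let the observer move with velocity $-v$ along the $z$ axis, with $\gamma=(1-v^2)^{-1/2}$. The observer's equal-time plane $\Sigma_\gamma$ is $t=-vz$. We label its points by $x$ and $s=z$. The observer's own longitudinal coordinate is then $\zeta=s/\gamma$, and the observer's time derivative is $\gamma(\partial_t-v\partial_z)$. The $z$ components of the gluon spin and of the potential OAM become
\begin{align}
g^2S_\gamma&=\int_{\Sigma_\gamma}\ud^2x\,\ud s\,\epsilon^{ij}\langle v\cF_{3i}-\cF_{0i},\cA^\phys_j\rangle,\label{Sgamma}\\
L_\gamma&=\int_{\Sigma_\gamma}\ud^2x\,\ud s\,\epsilon^{ij}\langle x^i\cJ,\cA^\phys_j\rangle,\label{Lgamma}
\end{align}
where $\cJ=-it^a(j^{a0}+vj^{a3})$ and $j^{a\mu}$ is the quark color current. For $v=1$, the plane is the light front $x^+=0$, on which $\partial_s=\partial_z-\partial_t$.

We call a field \emph{localized} if it is smooth and satisfies, in some gauge,
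\begin{equation}\label{decay}
|\partial^n\cA|\leq C(1+r)^{-2-n}\quad(n\leq2),\qquad |j|+|\partial j|\leq C(1+r)^{-4}
\end{equation}
on all the planes with $0\leq v\leq1$. This allows for the dipole tail of a color-neutral source. The constant $C$ need not be small.

\section{The light-front constraint}\label{sec3}

On the light front, let $W(x,s)$ be the Wilson line defined by $\partial_sW=-\cA_sW$ and $W(x,-\infty)=1$. We set
\begin{equation}
V(x)=W(x,+\infty),\qquad \beta_i=V^{-1}\partial_iV.
\end{equation}
The potential $b=W^{-1}\cA W+W^{-1}\ud W$ satisfies
\begin{equation}\label{b}
b_s=0,\qquad b_i(x,s)=\int_{-\infty}^s\ud s'\,W^{-1}\cF_{si}W,\qquad b_i(x,+\infty)=\beta_i(x).
\end{equation}
The gluon helicity is the expectation value of the operator\cite{Manohar:1990jx,Hatta:2011zs}
\begin{equation}\label{DG}
\Delta G=\frac{1}{g^2}\int\ud^2x\,\ud s\,\epsilon^{ij}\langle\partial_sb_i,b_j\rangle.
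\end{equation}
The usual prescriptions for the pole at zero momentum fraction\cite{Wakamatsu:2019ain} shift $b_j$ by multiples of $\beta_j$. They all give the same operator, since $\epsilon^{ij}\langle\beta_i,\beta_j\rangle=0$.

By Eq. \eqref{phys}, the general solution of $A^+_\phys=0$ is $U=Wh(x)$, and then $W^{-1}\cA^\phys_jW=b_j+\partial_jh\,h^{-1}$. Inserting this in Eq. \eqref{Sgamma}, we obtain the light-front gluon spin
\begin{equation}\label{Omega}
S[h]=\Delta G+\frac{1}{g^2}\,\Omega[V,h],\qquad
\Omega[V,h]=\int\ud^2x\,\epsilon^{ij}\langle V^{-1}\partial_iV,\partial_jh\,h^{-1}\rangle.
\end{equation}
In the same way, with $\rho_q=\int\ud s\,W^{-1}\cJ W$,
\begin{equation}\label{Lh}
L[h]=L[1]+\int\ud^2x\,\epsilon^{ij}\langle x^i\rho_q,\partial_jh\,h^{-1}\rangle.
\end{equation}

The integrand of $\Omega$ is the two-form familiar from the Polyakov-Wiegmann identity\cite{Polyakov:1984et}. The sensitivity of the Jaffe-Manohar operators\cite{Jaffe:1989jz} to residual gauge transformations has long been noticed\cite{Bashinsky:1998if,Shore:1999be}, but for the integrated gluon spin it has been discarded as a total derivative\cite{Jaffe:1995an}. The functional $\Omega$ is the corresponding surface term. It vanishes in QED. In QCD it vanishes for $h=1$ and for $h=V^{-1}$, \emph{i.e.} when $U$ is a straight Wilson line running to one end of the light ray.

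To leading order, these are the only covariant possibilities. Write $V=e^X$ and $h=e^Y$, with $X$ and $Y$ small and decaying, and introduce
\begin{equation}
T(X,Y,Z)=\int\ud^2x\,\epsilon^{ij}\langle X,[\partial_iY,\partial_jZ]\rangle.
\end{equation}
Integration by parts shows that $T$ is totally symmetric. We expand $V^{-1}\ud V=\ud X-\frac12[X,\ud X]+\cdots$ and $\ud h\,h^{-1}=\ud Y+\frac12[Y,\ud Y]+\cdots$. The quadratic part of $\Omega$ integrates to zero, and
\begin{equation}\label{cubic}
\Omega=-\tfrac12\,T(X,Y,X+Y)+\text{quartic terms}.
\end{equation}
Suppose that $h$ is a functional of $V$ with $h[1]=1$, covariant under transverse translations and rotations and under global color rotations. Its linear part is then $Y(k)=-\sigma(|k|)X(k)$ in transverse momentum space, and we take $\sigma$ to be continuous. In Eq. \eqref{cubic}, the momentum-space kernel of $T(X,X,X)$ gets multiplied by
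\begin{equation}
\tfrac16\left(\sigma_1+\sigma_2+\sigma_3-\sigma_1\sigma_2-\sigma_2\sigma_3-\sigma_3\sigma_1\right),\qquad\sigma_n=\sigma(|k_n|).
\end{equation}
That kernel is proportional to $f^{abc}\epsilon^{ij}k_2^ik_3^j$, with $k_1+k_2+k_3=0$. If $\Omega$ vanishes identically, the factor above must therefore vanish on every non-degenerate triangle. Equilateral triangles give $\sigma(1-\sigma)=0$. Hence \emph{the gluon spin can equal $\Delta G$ only if $\sigma\equiv0$ or $\sigma\equiv1$}. This excludes every such condition that treats the two ends of the light ray alike. An example is the principal-value sub-gauge condition of Chirilli, Kovchegov and Wertepny\cite{Chirilli:2015fza}, which has $\sigma=\frac12$.

\section{The Coulomb constraint at infinite momentum}\label{sec4}

For the axial constraint, with $U$ the Wilson line along $\Sigma_\gamma$ starting at $s=-\infty$, Eq. \eqref{Sgamma} tends to $g^2\Delta G$ by dominated convergence. For the Coulomb constraint, the argument of Ji, Zhang and Zhao\cite{Ji:2013fga} keeps only the longitudinal derivatives. It yields $A^+_\phys=0$, but it cannot determine $h$, which is controlled by modes of wavelength of order $\gamma$ in $s$.

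In order to treat strong fields, we use the minimal Coulomb prescription. The dressing field is an absolute minimizer of
\begin{equation}\label{norm}
\|\cA^\phys\|^2=\int_{\Sigma_\gamma}\ud^2x\,\ud\zeta\left(|\cA^\phys_1|^2+|\cA^\phys_2|^2+|\cA^\phys_\zeta|^2\right)
\end{equation}
among $SU(N)$-valued maps of class $H^1_\text{loc}$. The Euler-Lagrange equation is the Coulomb constraint $\uvec\nabla\cdot(U^{-1}\uvec A_\phys U)=0$. Minimizers exist by the compactness argument of Dell'Antonio and Zwanziger\cite{DellAntonio:1991mms}, which we adapt below. They need not be unique.

The limit is described by two maps $u_\pm$ from the half-space $\zeta>0$ to $SU(N)$, which solve the harmonic map problem
\begin{equation}\label{harm}
\int_{\zeta>0}\ud^2x\,\ud\zeta\left(|\uvec\nabla u_+|^2+|\uvec\nabla u_-|^2\right)=\text{minimum},\qquad u_+=Vu_-\ \text{ at }\ \zeta=0.
\end{equation}
Our main result is the following. \emph{Take any localized field, any sequence $\gamma\to\infty$ and any minimizers of Eq. \eqref{norm}. There are a subsequence and a solution of Eq. \eqref{harm} such that}
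\begin{equation}\label{main}
S_\gamma\to\Delta G+\frac{1}{g^2}\,\Omega[V,h],\qquad L_\gamma\to L[h],\qquad h(x)=u_-(x,0).
\end{equation}
If the solution is unique up to a constant right factor, the whole sequence converges. We derive Eq. \eqref{main} in three steps. The last one also defines the integrals \eqref{Omega} and \eqref{Lh} without any smoothness assumption on $h$.

First, we show that the boosted field converges to a shock wave. Using the coordinates $(x,s)$, we regard the light-front Wilson line $W$ as a function on each $\Sigma_\gamma$, and write $U=Wk$. Then
\begin{equation}\label{p}
W^{-1}\cA^\phys W=B^\gamma+\ud k\,k^{-1},\qquad B^\gamma=W^{-1}\cA|_{\Sigma_\gamma}W+W^{-1}\ud W.
\end{equation}
Points of $\Sigma_\gamma$ and of the light front with the same $(x,s)$ differ in time by $(1-v)|s|\leq|s|/\gamma^2$. By Eq. \eqref{decay}, the $(x,s)$ components of $B^\gamma-b$ are therefore bounded by $C\gamma^{-2}(1+r)^{-2}$. By Eq. \eqref{b}, we also have $|b_i-\Theta(s)\beta_i|\leq C(1+r)^{-2}$, where $\Theta$ is the step function. Passing from $s$ to $\zeta$ divides the measure by $\gamma$ and multiplies the longitudinal component by $\gamma$. In the norm \eqref{norm}, this gives
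\begin{equation}\label{shock}
\|B^\gamma-B\|^2\leq\frac{C}{\gamma},\qquad B=\Theta(\zeta)\,\beta_i(x)\,\ud x^i.
\end{equation}

Second, we show that the minimizers converge strongly. Let $M(B')$ be the infimum over $k$ of $\|B'+\ud k\,k^{-1}\|$. The choice $k=W^{-1}$ shows that $M(B^\gamma)$ is finite. By Eq. \eqref{shock} and the triangle inequality, $M(B)$ is finite and $M(B^\gamma)\to M(B)$. For the given minimizers $k^\gamma$, set $\theta^\gamma=\ud k^\gamma(k^\gamma)^{-1}$ and $p^\gamma=B^\gamma+\theta^\gamma$. The $p^\gamma$ are bounded in $L^2$ and the group is compact, so the $k^\gamma$ are bounded in $H^1_\text{loc}$. A subsequence converges to some $k$, weakly in $H^1_\text{loc}$ and almost everywhere. Then $p^\gamma$ converges weakly in $L^2$ to $p=B+\theta$, where $\theta=\ud k\,k^{-1}$, and
\begin{equation}
M(B)\leq\|p\|\leq\lim\|p^\gamma\|=M(B).
\end{equation}
So $k$ is a minimizer for $B$, and the norms converge. Weak convergence together with convergence of the norms implies strong convergence, whence
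\begin{equation}\label{strong}
\|\theta^\gamma-\theta\|\to0.
\end{equation}
With $u_-(x,\zeta)=k(x,-\zeta)$ and $u_+(x,\zeta)=V(x)k(x,\zeta)$, minimizing $\|B+\ud k\,k^{-1}\|^2$ is exactly the problem \eqref{harm}.

Third, we pass to the limit in the angular momenta. Equation \eqref{strong} alone is not enough, because their integrands concentrate on the plane $\zeta=0$. We use in addition the flatness of $\theta$, which holds in the sense of distributions,
\begin{equation}\label{flat}
\partial_l\theta_m-\partial_m\theta_l=[\theta_l,\theta_m],\qquad l,m\in\{1,2,\zeta\}.
\end{equation}
For a transverse field $e_i(x)$, define $N(e)=\|e\|_{H^1(\mathbb R^2)}+\|e\|_\infty$ and
\begin{equation}
\Lambda[e,\theta](\zeta)=\int\ud^2x\,\epsilon^{ij}\langle e_i(x),\theta_j(x,\zeta)\rangle.
\end{equation}
Equation \eqref{flat} gives
\begin{equation}
\frac{\ud\Lambda}{\ud\zeta}=\int\ud^2x\,\epsilon^{ij}\big(\langle e_i,[\theta_\zeta,\theta_j]\rangle-\langle\partial_je_i,\theta_\zeta\rangle\big).
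\end{equation}
The right-hand side is locally integrable, so $\Lambda$ is continuous in $\zeta$. Its values at $\zeta=0$ for $e_i=\beta_i$ and $e_i=x^i\rho_q$ are the integrals in Eqs. \eqref{Omega} and \eqref{Lh}. Since $\beta\in L^2(\mathbb R^2)$, the $L^2$ norms of $\theta^\gamma=p^\gamma-B^\gamma$ over slabs of unit thickness are uniformly bounded. On a unit interval, a function is bounded by its $L^1$ norm plus that of its derivative. It follows that, for all $\zeta$,
\begin{equation}\label{trace}
|\Lambda[e,\theta^\gamma]|\leq CN(e),\qquad
|\Lambda[e,\theta^\gamma]-\Lambda[e,\theta]|\leq CN(e)\,\|\theta^\gamma-\theta\|.
\end{equation}

By Eq. \eqref{p}, both $g^2S_\gamma$ and $L_\gamma$ have the form
\begin{equation}\label{split}
\int\ud^2x\,\ud s\,\epsilon^{ij}\langle e^\gamma_i,B^\gamma_j\rangle+\int\ud s\,\Lambda[e^\gamma(\cdot,s),\theta^\gamma](s/\gamma),
\end{equation}
with $e^\gamma_i=W^{-1}(v\cF_{3i}-\cF_{0i})W$ and $e^\gamma_i=x^iW^{-1}\cJ W$, respectively. In both cases $e^\gamma$ and its transverse gradient are bounded by $C(1+r)^{-3}$, and converge locally uniformly to their light-front values. Thus $N(e^\gamma(\cdot,s))\leq C(1+|s|)^{-2}$, and $N(e^\gamma-e^\infty)\to0$ at each $s$. Since $|B^\gamma_j|\leq C(1+|x|)^{-2}$, the first term of Eq. \eqref{split} tends to $g^2\Delta G$ or $L[1]$ by dominated convergence. In the second term, Eqs. \eqref{strong} and \eqref{trace} and the continuity of $\Lambda$ show that the integrand tends to $\Lambda[e^\infty(\cdot,s),\theta](0)$ and is bounded by $C(1+|s|)^{-2}$. As $\int\ud s\,e_i^\infty$ equals $\beta_i$ or $x^i\rho_q$, this completes the proof of Eq. \eqref{main}.

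\section{Weak fields}\label{sec5}

It remains to show that the surface term in Eq. \eqref{main} is not zero. Let $V=e^X$, with $|\partial^nX|\leq\lambda(1+|x|)^{-1-n}$ for $n\leq2$ and $\lambda\leq1$. This holds whenever the constant in the bound \eqref{decay} on $\cA$ is small enough. We show that \emph{every solution of Eq. \eqref{harm} satisfies}
\begin{equation}\label{weak}
\Omega[V,h]=\tfrac18\,T(X,X,X)+\mathcal O(\lambda^4).
\end{equation}

Let $H$ be the Poisson extension of $X$ to $\zeta>0$. Norms now refer to the half-space, and are $L^2$ norms unless indicated. We have $\|H\|_\infty\leq\lambda$ and $\|\uvec\nabla H\|_q\leq C\lambda$ for $2\leq q\leq\infty$. The case $q=2$ follows from $\|\uvec\nabla H\|=\|X\|_{\dot H^{1/2}}\leq C\|\partial X\|_{L^{4/3}(\mathbb R^2)}$, and the case $q=\infty$ from the bound on two derivatives of $X$. By the Sobolev inequality, $u_-$ differs from a constant by a function in $L^6$. Multiplying $u_\pm$ on the right by a constant matrix, which leaves $\Omega$ unchanged, we may assume that $u_--1\in L^6$. Define the matrix-valued functions
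\begin{equation}
w=u_+-u_--H,\qquad y=u_--1+\tfrac12H,\qquad R=(e^H-1)u_--H.
\end{equation}

The pair $e^{\pm H/2}$ is admissible in Eq. \eqref{harm}. Its energy is at most $\frac12\|\uvec\nabla H\|^2$, because the exponential does not increase distances between anti-Hermitian matrices. The energy of the minimizer is $\frac12\|\uvec\nabla(u_++u_-)\|^2+\frac12\|\uvec\nabla(H+w)\|^2$. Comparing the two, we find
\begin{equation}\label{energy}
\|\uvec\nabla(u_++u_-)\|^2+\|\uvec\nabla w\|^2\leq-2\int\langle\uvec\nabla H,\uvec\nabla w\rangle=-2\int\langle\uvec\nabla H,\uvec\nabla R\rangle.
\end{equation}
The last equality holds because $H$ is harmonic and $w=R$ at $\zeta=0$. Since $2y=u_++u_--w-2$, Eq. \eqref{energy} implies $\|\uvec\nabla y\|^2\leq\|\uvec\nabla H\|\,\|\uvec\nabla R\|$. On the other hand,
\begin{equation}
R=(e^H-1)y+\left[(e^H-1)(1-\tfrac12H)-H\right],
\end{equation}
where the bracket is a power series starting at $H^3$. Using $\|y\|_6\leq C\|\uvec\nabla y\|$ and $\|\uvec\nabla H\|_3\leq C\lambda$, we get $\|\uvec\nabla R\|\leq C(\lambda\|\uvec\nabla y\|+\lambda^3)$. Together, the two inequalities give $\|\uvec\nabla y\|\leq C\lambda^2$.

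We now reflect $H$ and $y$ to $\zeta<0$, where $k=1-\frac12H+y$, and set $\omega=e^{-H}\ud e^H$. Then
\begin{equation}\label{approx}
\|\theta+\tfrac12\ud H\|\leq\|\uvec\nabla y\|+C\|\uvec\nabla H\|_3\|k-1\|_6\leq C\lambda^2,
\end{equation}
and $\omega-\ud H$ is $\mathcal O(\lambda^2)$ in both $L^2$ and $L^\infty$. The field $\omega$ extends $\beta$ and obeys $\partial_l\omega_m-\partial_m\omega_l=-[\omega_l,\omega_m]$. With Eq. \eqref{flat}, Stokes' theorem gives the exact formula
\begin{equation}\label{bulk}
\Omega=\int_{\zeta<0}\epsilon^{lmn}\partial_l\langle\omega_m,\theta_n\rangle
=-\frac12\int_{\zeta<0}\epsilon^{lmn}\langle\omega_l,[\omega_m+\theta_m,\theta_n]\rangle.
\end{equation}
There is no contribution from infinity, since $\langle\omega_m,\theta_n\rangle$ is integrable. We bound the first factor in $L^\infty$ and the other two in $L^2$. Replacing $\omega$ by $\ud H$ and $\theta$ by $-\frac12\ud H$ then costs $\mathcal O(\lambda^4)$, and leaves $\frac18\int\epsilon^{lmn}\langle\partial_lH,[\partial_mH,\partial_nH]\rangle=\frac18T(X,X,X)$. This proves Eq. \eqref{weak}, which agrees with Eq. \eqref{cubic} for $\sigma=\frac12$.

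As an example, consider the field of a sheet of color charge\cite{McLerran:1993ni}, $\cA=-X(x)\,\ud\tau$. Here $\tau$ is a smooth function of $z-t$ that rises from $0$ to $1$ over a finite interval. We choose $X=-i\lambda\chi(x)(x^1t^1+x^2t^2+t^3)$, where $\chi\geq0$ is a bump function. This field is localized, $V=e^X$, and $T\equiv T(X,X,X)=2\lambda^3\int\ud^2x\,\chi^3>0$. Inserting $b_i=\tau\partial_iX-\frac12\tau^2[X,\partial_iX]+\cdots$ in Eq. \eqref{DG} and using Eq. \eqref{weak}, we obtain, for every limit point of $S_\gamma$,
\begin{equation}
g^2\Delta G=-\frac{T}{6}+\mathcal O(\lambda^4),\qquad
g^2\lim S_\gamma=-\frac{T}{24}+\mathcal O(\lambda^4).
\end{equation}
For this field, the Coulomb constraint gives only one quarter of the gluon helicity at leading order, whereas the axial constraint gives all of it.

\section{The surface term and parton correlations}\label{sec6}

From now on, we regard $\delta S=\Omega/g^2$ as an operator and evaluate it at leading order in light-front perturbation theory. The light-front Gauss law, integrated over $s$, reads
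\begin{equation}
\partial_i\beta_i=g^2\rho_q-\int\ud s\,[b_i,\partial_sb_i].
\end{equation}
The right-hand side is $g^2$ times the transverse density of the color charge of quarks and gluons. On a color-singlet Fock state with partons at $x_n$ and color generators $T^a_n$, it follows that
\begin{equation}\label{X}
X^a(x)=2\alpha_s\sum_nT^a_nG_n(x)+\mathcal O(\alpha_s^2),\qquad G_n(x)=\ln|x-x_n|.
\end{equation}
The singularities are integrable in $T(X,X,X)$, so the charges may be smeared first and made pointlike at the end.

Let $\xi_n=x_n^1+ix_n^2$, and let $D(\xi)=\uIm\mathrm{Li}_2(\xi)+\arg(1-\xi)\ln|\xi|$ be the Bloch-Wigner function\cite{Zagier}. The quantity
\begin{equation}
D_{123}=D\!\left(\frac{\xi_3-\xi_1}{\xi_2-\xi_1}\right)
\end{equation}
is bounded and totally antisymmetric. It is positive for a counterclockwise triangle, and tends to zero when the triangle degenerates. Direct differentiation gives
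\begin{equation}\label{lapD}
\nabla^2_{x_3}D_{123}=-2\,(\nabla G_1\times\nabla G_2)(x_3),
\end{equation}
where the cross product of two transverse vectors denotes their contraction with $\epsilon^{ij}$. We deduce that
\begin{equation}\label{I}
\int\ud^2x\,G_3\,\nabla G_1\times\nabla G_2=-\pi D_{123}.
\end{equation}
Indeed, the difference of the two sides is harmonic in $x_3$ and grows at most logarithmically, so it is constant. It is also odd under reflection in the line through $x_1$ and $x_2$, so it is zero. The integral vanishes when two labels coincide, and the ordering of the color generators therefore plays no role. Equations \eqref{weak}, \eqref{X} and \eqref{I} yield
\begin{equation}\label{parton}
\delta S=-\frac32\,\alpha_s^2\sum_{l<m<n}C_{lmn}D_{lmn}+\mathcal O(\alpha_s^3),\qquad C_{lmn}=f^{abc}T^a_lT^b_mT^c_n.
\end{equation}

Since $f^{abc}T^a_1T^b_2(T^c_1+T^c_2)=0$, this operator vanishes on singlets of three partons. On singlets of four partons, the same identity gives $C_{124}=C_{234}=C_{314}=-C_{123}$, so that
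\begin{equation}\label{four}
\delta S=-\frac32\,\alpha_s^2\,C_{123}\,\cD,\qquad \cD=D_{123}-D_{124}-D_{234}-D_{314}.
\end{equation}
Take three quarks and a gluon. The singlets are spanned by $|n\rangle=t^d_n|0\rangle|d\rangle$, where $|0\rangle$ is the three-quark singlet and $d$ is the color of the gluon. These three vectors add up to zero, with $\langle n|n\rangle=\frac43$ and $\langle m|n\rangle=-\frac23$ for $m\neq n$. In terms of the color transpositions $P_{mn}=2t^a_mt^a_n+\frac13$, we have $C_{123}=\frac i4[P_{12},P_{23}]$. Hence
\begin{equation}\label{color}
C_{123}|1\rangle=\tfrac i4\big(|2\rangle-|3\rangle\big),\qquad\langle1|C_{123}|1\rangle=0,\qquad\langle1|C_{123}|2\rangle=-\tfrac i2,
\end{equation}
and cyclically. The eigenvalues of $C_{123}$ are $\pm\sqrt3/4$.

For quarks of distinct flavors, we may combine either eigenvector with the same space and spin wave function. The two states have identical parton distributions and opposite values of $\langle\delta S\rangle$. Consequently, \emph{$\delta S$ cannot be reproduced by any matching onto parton distributions}, whether multiplicative\cite{Hatta:2013gta} or in the form of a convolution\cite{Pang:2024sdl}. Equation \eqref{parton} also explains why the one-loop checks did not detect it.

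\section{Polarized baryons}\label{sec7}

We finally show that $\delta S$ does not average to zero in a baryon. Consider three non-relativistic quarks of masses $m_n$ at positions $\uvec r_n$, in an $S$-wave state with definite $J^z$. We work to first order in $1/m_n$. The operator $\delta S$ is odd under $x^2\to-x^2$, whereas the distribution of the quark positions is even. The three-quark Fock component therefore does not contribute, and neither does any spin-independent term. The leading contribution comes from the spin-dependent part of the one-gluon component. For an unpolarized proton, cubic color correlators in this component have been studied by Dumitru, M\"antysaari and Paatelainen\cite{Dumitru:2021tqp}.

Following Jaffe\cite{Jaffe:1995an}, we describe the field of quark $n$ by its Coulomb potential $t^a_n\Phi_n$ and its color-magnetic dipole field. Here $\Phi_n=-g/(4\pi R_n)$ and $\uvec R_n=\uvec r-\uvec r_n$. Only the $z$ component of the quark spin has a non-zero mean, and we set $\kappa_n=\langle S^z_n\rangle/m_n$. From $F_{sj}=-E^j-\epsilon^{ji}B^i$, the light-front potential is $A^a_j=\sum_nt^a_n\phi_{nj}$, with
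\begin{equation}\label{phi}
\phi_{nj}=\int_{-\infty}^s\ud s'\,\partial_j\Phi_n-\kappa_n\,\epsilon^{ji}\partial_i\Phi_n.
\end{equation}
As a check, we insert this in Eq. \eqref{DG}. Each pair of quarks contributes $-\frac89\alpha_s(\kappa_m+\kappa_n)\langle1/r_{mn}\rangle$, where $r_{mn}=|\uvec r_m-\uvec r_n|$. For a proton with equal quark masses $m$, the sum is Jaffe's result
\begin{equation}\label{Jaffe}
\langle\Delta G\rangle_\text{two-body}=-\frac89\,\frac{\alpha_s}{m}\left\langle\frac1{r_{12}}\right\rangle.
\end{equation}

The one-gluon component of the state is $\sum_n\Psi_n|n\rangle$, with $\Psi_{nj}(k,x)=\sqrt{2k}\int\ud s\,e^{-iks}\phi_{nj}$ for $k>0$. Let $N_{mn}(x)=\int_0^\infty\frac{\ud k}{2\pi}\Psi^*_{mj}\Psi_{nj}$. By Eq. \eqref{color}, the density of $C_{123}$ at gluon position $x$ is $\uIm(N_{12}+N_{23}+N_{31})$. For the part linear in $\kappa_n$, Parseval's identity gives
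\begin{equation}
\uIm N_{12}=-\int\ud s\,\phi_{1j}\,\partial_s\phi_{2j}=-(\kappa_1+\kappa_2)\int\ud s\,\epsilon^{ij}\partial_i\Phi_1\,\partial_j\Phi_2.
\end{equation}
Combining this with Eq. \eqref{four}, we arrive at
\begin{equation}\label{baryon}
\langle\delta S\rangle=\frac{3\alpha_s^3}{8\pi}\sum_\text{cyclic}(\kappa_1+\kappa_2)\,J_{12},\qquad
J_{12}=\left\langle\int\ud^3r\;\cD\;\frac{(\uvec R_1\times\uvec R_2)^z}{R_1^3R_2^3}\right\rangle,
\end{equation}
where $x_4=x$ in $\cD$ and the average is over the quark positions. The integral converges absolutely, since $\cD$ is bounded. We can determine its sign in two cases.

The first is the proton of the harmonic oscillator quark model. With $\ell=r_{12}/2$ and $\uvec\eta=\uvec r_3-\frac12(\uvec r_1+\uvec r_2)$, the probability density is proportional to $e^{-(3\ell^2+\eta^2)/a^2}$. Fix the polar angle $\vartheta$ of $\uvec r_1-\uvec r_2$. Choose complex transverse coordinates, in units of $\ell\sin\vartheta$, such that $\xi_1=-1$ and $\xi_2=1$, and call $\xi$ the position of the gluon. After the integration over $z$, the measure multiplying $\cD$ in Eq. \eqref{baryon} has the form $\ell^{-1}K_\vartheta(\xi)\,\ud^2\xi$, where $K_\vartheta$ has the sign of $\uIm\xi$. Therefore
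\begin{equation}\label{J}
J_{12}=\left\langle\frac1{r_{12}}\right\rangle\int_{-1}^1\ud\cos\vartheta\int\ud^2\xi\,K_\vartheta(\xi)\,F_\vartheta(\xi).
\end{equation}
Here $F_\vartheta$ is the average of $\cD$ over $\xi_3$, with $\ell$ distributed according to $\ell\,e^{-3\ell^2/a^2}\ud\ell$.

The resulting distribution of $\xi_3$ is rotationally symmetric. A Gaussian integration shows that the probability of $|\xi_3|<\varrho$ is $\varrho^2/(\varrho^2+\nu)$, with $\nu=3/\sin^2\vartheta$. By Gauss' theorem in the plane, the average of $\nabla G_3$ is then the vector $\xi/(|\xi|^2+\nu)$. Equation \eqref{lapD} gives $\nabla^2\cD=2\sum_\text{cyclic}\nabla G_1\times\nabla G_2$, and so
\begin{align}
\nabla^2F_\vartheta&=2\,\uIm\xi\left[\frac{2}{|\xi^2-1|^2}-\frac{1}{|\xi|^2+\nu}\left(\frac1{|\xi-1|^2}+\frac1{|\xi+1|^2}\right)\right]\nonumber\\
&=\frac{4(\nu-1)\,\uIm\xi}{(|\xi|^2+\nu)\,|\xi^2-1|^2}.
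\end{align}
Since $\nu\geq3$, the function $F_\vartheta$ is strictly subharmonic in the upper half-plane. It is bounded, continuous and odd under complex conjugation, so it vanishes on the real axis. By the maximum principle, it is negative for $\uIm\xi>0$. The integrand of Eq. \eqref{J} is thus negative almost everywhere. As $\sum_\text{cyclic}(\kappa_1+\kappa_2)=1/m$ for $J^z=\frac12$, we conclude that
\begin{equation}\label{proton}
\langle\delta S\rangle=-c\,\frac{\alpha_s^3}{m}\left\langle\frac1{r_{12}}\right\rangle,\qquad c>0.
\end{equation}
The pure number $c$ is defined by Eqs. \eqref{baryon} and \eqref{J}; we have not evaluated it numerically. Compared with Eq. \eqref{Jaffe}, the surface term is suppressed by $\alpha_s^2$, but not by any power of the proton momentum.

The second case requires no model wave function. Take three heavy quarks in the Coulombic regime, with $m_1\sim m_2\gg m_3$ and $J^z=\frac32$. Then $r_{12}\sim1/(\alpha_sm_1)$ is much smaller than $r_{13}\sim1/(\alpha_sm_3)$. Since $\cD$ vanishes for $x_1=x_2$, both $J_{23}$ and $J_{31}$ are $o(\alpha_sm_3)$, and they drop out of Eq. \eqref{baryon} as $m_3/m_1\to0$. In $J_{12}$ the third quark recedes to infinity, and $\cD\to-D_{124}$. Now $D_{124}$ and $(\uvec R_1\times\uvec R_2)^z$ both have the sign of the orientation of the triangle $(x_1,x_2,x_4)$. Hence $J_{12}$ is a negative multiple of $\langle1/r_{12}\rangle$, and $\langle\delta S\rangle$ is again strictly negative.

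\section{Conclusion}\label{sec8}

We showed that neither the light-front constraint nor an infinite boost removes the Stueckelberg dependence of the proton spin decomposition. Dressing fields that are straight longitudinal Wilson lines running to infinity lead to the measurable gluon helicity. The minimal Coulomb dressing field leads instead to $\Delta G+\Omega/g^2$, with a residual transformation fixed by a harmonic map problem. The Coulomb and axial constraints therefore do not belong to the same universality class for the integrated gluon spin. In Lorc\'e's terminology, they define different quasi-observables even at infinite momentum.

The limit was proved for classical fields, and the limiting operator was evaluated at leading order in perturbation theory. It is a three-parton color correlation with a non-zero expectation value in polarized baryons. We did not study its renormalization, the interchange of the limit with the functional integral, or Gribov copies that are only local minima. Being a surface term, the difference sits at zero momentum fraction, and our result implies nothing against Coulomb-gauge calculations of parton distributions at non-zero momentum fraction. It does have to be taken into account when $\Delta G$ is extracted from $\uvec E\times\uvec A$ in the Coulomb gauge.


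\end{document}
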